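\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ff}{\mathcal F}
\newcommand{\aaa}{\mathcal A}
\newcommand{\g}{\mathcal G}
\newcommand{\hh}{\mathcal H}
\newcommand{\uu}{\mathcal U}
\newcommand{\rr}{\mathcal R}
\newcommand{\bb}{\mathcal B}
\newcommand{\pp}{\mathcal P}
\newcommand{\E}{\mathsf E}
\newcommand{\Bin}{\operatorname{Bin}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{const}[thm]{Construction}
\newtheorem{conj}{Conjecture}

\title{The threshold in the Hajnal--Rothschild theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A $t$-matching is a collection of sets whose pairwise intersections have fewer than $t$ elements. Hajnal and Rothschild proved in 1973 that, for $n\ge n_0(k,t,s)$, a union of $s$ $t$-stars is a largest family in $\binom{[n]}k$ with no $t$-matching of size $s+1$. We determine the threshold $n_0$ exactly for all $k>t\ge2$ and $s\ge k^C$, where $C$ is an absolute constant. It equals $(s+1)(k-t+1)+t$ if $k\ge 2t$, and is one less otherwise. For fixed $t\ge2$ we show that $n_0=(1+o(1))s(k-t+1)$ as $s\to\infty$, uniformly in $k$. The exact formula does not extend to all $k$: when $k$ is large in terms of $s$, the threshold exceeds $(s+(1-o(1))\ln s)k$.
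\end{abstract}
\maketitle

\section{Introduction}
Write $[n]=\{1,\dots,n\}$ and $\aaa=\binom{[n]}k$. For a family $\ff$, a set $X$ and a family $\uu$, put
$$\ff[X]=\{A\in\ff:X\subset A\},\quad \ff(X)=\{A\setminus X:A\in\ff[X]\},\quad \ff[\uu]=\bigcup_{U\in\uu}\ff[U].$$
We call $\aaa[X]$ an \emph{$|X|$-star}. A \emph{$t$-matching} is a collection of sets in which any two share fewer than $t$ elements, and $\nu(\ff,t)$ is the size of a largest $t$-matching in $\ff$. We say that $\ff\subset\aaa$ is \emph{extremal} if it is a largest family with $\nu(\ff,t)\le s$. The cases $s=1$ and $t=1$ are both classical.

\begin{thm}[Erd\H os, Ko and Rado \cite{EKR}; Frankl \cite{F78}; Wilson \cite{W}]
If $n\ge(t+1)(k-t+1)$ and $\ff\subset\aaa$ satisfies $\nu(\ff,t)\le1$, then $|\ff|\le\binom{n-t}{k-t}$.
\end{thm}

The bound on $n$ is sharp, and Ahlswede and Khachatrian \cite{AK} found the extremal families below it.

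\begin{conj}[Erd\H os \cite{E}]
If $n\ge(s+1)k$ and $\ff\subset\aaa$ satisfies $\nu(\ff,1)\le s$, then $|\ff|\le\max\{\binom nk-\binom{n-s}k,\binom{(s+1)k-1}k\}$.
\end{conj}

Linear ranges were obtained in \cite{F13,FK22}. Recent preprints prove the conjecture for fixed $k$ and large $s$ \cite{CLiZ,CSW}, and when $s$ or $n$ exceeds an absolute constant \cite{X1,X2}. We do not use these preprints.

For general $s$ and $t$ the natural candidate is the following.

\begin{const}
If $\uu$ consists of $s$ sets of size $t$, then $\nu(\aaa[\uu],t)\le s$. Let $h(n,k,t,s)$ be the largest size of such a union of $s$ $t$-stars.
\end{const}

For $n\ge st$ the maximum is attained when the members of $\uu$ are pairwise disjoint \cite{FK}.

\begin{thm}[Hajnal and Rothschild \cite{HR}]
For $k>t\ge1$, $s\ge1$ and all large $n$, extremal families have size $h(n,k,t,s)$.
\end{thm}

Let $n_0(k,t,s)$ be the least integer such that this holds for all $n\ge n_0(k,t,s)$. Finding it is the common generalization of the threshold questions in the two problems above. Shifting, the main tool for both, does not preserve the condition $\nu(\ff,t)\le s$ when $s,t\ge2$. The problem was studied further by Pelekis and Rocha \cite{PR} and by Cao, Lu and Zhang \cite{CLZ}, who conjectured that $n_0\le c(t,s)k$. The strongest earlier results that we know are due to Frankl and Kupavskii. They proved that $n_0\le\lceil 24esk^2\rceil$, and also the following.

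\begin{thm}[Frankl and Kupavskii \cite{FK}]\label{thmfk}
There is an absolute constant $C$ such that, for $t\ge 2$ and $n>2k+C\max\{s,t^{4/5}s^{1/5}\}(k-t)\log_2^4n$, every extremal family is a union of $s$ families of the form $\{A:|A\cap X_i|\ge t+x_i\}$ with $|X_i|=t+2x_i$.
\end{thm}

A lower bound on $n_0$ comes from a clique placed inside a $(t-1)$-star.

\begin{const}\label{constclique}
Let $T,Y\subset[n]$ be disjoint, with $|T|=t-1$ and $|Y|=(s+1)(k-t+1)-1$. The family $\{A\in\aaa:T\subset A\subset T\cup Y\}$ has no $t$-matching of size $s+1$.
\end{const}

Our first theorem says that this is the only obstruction once $s$ is polynomially large in $k$.

\begin{thm}\label{thmexact}
There is an absolute constant $C$ such that the following holds for $k>t\ge2$ and $s\ge1$. If $n\ge k^C$ and $n\ge(s+1)(k-t+1)+t$, then every extremal family is a union of $s$ $t$-stars. Moreover, for $s\ge k^C$,
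$$n_0(k,t,s)=\begin{cases}(s+1)(k-t+1)+t&\text{if }k\ge2t,\\(s+1)(k-t+1)+t-1&\text{if }k<2t.\end{cases}$$
\end{thm}

The second theorem places no restriction on $k$ or $s$. It also confirms the conjecture of Cao, Lu and Zhang, whose case $t=1$ was known.

\begin{thm}\label{thmasym}
For $t\ge2$ and $\varepsilon>0$ there is $C=C(t,\varepsilon)$ such that, if $k>t$, $s\ge1$ and $n\ge((1+\varepsilon)s+C)(k-t+1)$, then every extremal family is a union of $s$ $t$-stars. Consequently, for fixed $t\ge2$ we have $n_0(k,t,s)=(1+o(1))s(k-t+1)$ as $s\to\infty$, uniformly in $k$.
\end{thm}

For $t=1$ the conjectured threshold is $(s+1)k+O(s)$ for every $k$, so one might expect the formula in Theorem~\ref{thmexact} to hold for every $k$ as well. It does not.

\begin{thm}\label{thmlog}
Fix $t\ge2$ and $0<\theta<1$. If $s$ is large, and $k$ is large in terms of $s$, then $n_0(k,t,s)>(s+\theta\ln s)k$.
\end{thm}

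We do not know whether $\ln s$ is the true second-order term for large $k$. Our theorems also do not treat the range covered by Theorem~\ref{thmfk} in which the families with $x_i>0$ are extremal.

\subsection{Organization of the paper}
Section~\ref{sectools} collects the tools and Section~\ref{seclower} gives the lower bounds. Section~\ref{secout} outlines the proof and fixes the parameters. Sections~\ref{secgreedy}--\ref{secclean} prove a structural statement about extremal families. In Section~\ref{secmain} we deduce Theorems~\ref{thmexact} and~\ref{thmasym} from it.

\section{Random subsets and random matchings}\label{sectools}
A \emph{$p$-random subset} of $V$ includes each element independently with probability $p$. Let $\mu_p^V(\g)$ be the probability that it contains a member of $\g$. We omit $V$ when $V=[n]$. If $\g$ consists of an $\alpha$-fraction of the $a$-subsets of $V$, then
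\begin{equation}\label{eqslice}
\mu_p^V(\g)\ge\alpha\Pr[\Bin(|V|,p)\ge a],
\end{equation}
and this is at least $\alpha/2$ when $p|V|\ge a$. Intersecting $j$ independent random sets shows that $\mu_{q^j}(\g)\le\mu_q(\g)^j$.

The first lemma is a simple relative of Talagrand's concentration inequalities \cite{T} and of the fragment step in the proof of the spread lemma \cite{ALWZ}.

\begin{lem}\label{lemtal}
Let $\g\subset2^V$ satisfy $\mu_q^V(\g)\ge\gamma>0$, and let $W$ be a $q'$-random subset of $V$, where $q<q'<1$. Then $\E\min_{G\in\g}|G\setminus W|\le\ln(1/\gamma)/\ln(q'/q)$.
\end{lem}
\begin{proof}
Put $\varphi(x)=\mu_x^V(\g)$. By the mean value theorem, some $x\in[q,q']$ has $x\varphi'(x)/\varphi(x)\le\ln(1/\gamma)/\ln(q'/q)$. Let $G$ be an $x$-random set conditioned to contain a member of $\g$. Differentiation gives $\E|G|-x|V|=(1-x)x\varphi'(x)/\varphi(x)$. By Harris' inequality and Strassen's theorem, $G$ can be coupled with an $x$-random set $W'\subset G$. Then $\E|G\setminus W'|=\E|G|-x|V|$, and we can couple $W$ so that $W\supset W'$.
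\end{proof}

For $f:2^{[n]}\to\mathbb R$ put $\partial_yf(W)=f(W\cup\{y\})-f(W\setminus\{y\})$ and $\partial_S=\prod_{y\in S}\partial_y$. For a $p$-random $W\subset[n]$ write $\hat f(S)=\E\,\partial_Sf(W)$ and $\|f\|^2=\E f(W)^2$. Then
$$f(W)=\sum_R\hat f(R)\prod_{y\in R}(1_{y\in W}-p),\qquad\|f\|^2=\sum_R\hat f(R)^2(p(1-p))^{|R|}.$$
Now let $V$ be a $(p/q)$-random subset of $[n]$ and let $W$ be a $q$-random subset of $V$. For $S\subset V$ put $\hat f_V(S)=\E[\partial_Sf(W)\mid V]$. The next lemma says that $V$ inherits the low-degree coefficients of $f$.

\begin{lem}\label{leminh}
Let $p\le q\le1/20$.
\begin{itemize}
\item[(i)] For $j\ge0$ we have $\E\sum_{S\subset V,\,|S|=j}q^j(\hat f_V(S)-\hat f(S))^2\le4^{j+1}q\|f\|^2$.
\item[(ii)] If $0\le f\le1$, $\hat f(\emptyset)\ge p^a$ and $2q\le p\ln(1/p)$, then $\E\hat f_V(\emptyset)^2\le\hat f(\emptyset)^2\ln^{2a}(1/p)$.
\end{itemize}
\end{lem}
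\begin{proof}
The variables $\omega_y=q1_{y\in V}-p$ are independent, with mean $0$ and variance at most $pq$. For $S\subset V$ we have $\hat f_V(S)=\sum_{R\supset S}\hat f(R)\prod_{y\in R\setminus S}\omega_y$. So the left side of (i) is at most
$$\sum_{|R|>j}\hat f(R)^2p^{|R|}\binom{|R|}jq^{|R|-j}.$$
Part (i) follows, since $\binom rjq^{r-j}(1-p)^{-r}\le4^j(4q)^{r-j}\le4^{j+1}q$ for $r>j$.

The general hypercontractivity theorem \cite[Chapter 10]{OD} states that, for $b>2$ and $0\le\varrho\le p^{1-2/b}/(b-1)$,
$$\sum_R\varrho^{|R|}\hat f(R)^2(p(1-p))^{|R|}\le\big(\E|f|^{b/(b-1)}\big)^{2-2/b}.$$
We may take $b=\ln(1/p)/\ln\ln(1/p)$ and $\varrho=2q$. The left side is then at least $\E\hat f_V(\emptyset)^2$. The right side is at most $\hat f(\emptyset)^{2-2/b}\le\hat f(\emptyset)^2\ln^{2a}(1/p)$.
\end{proof}

We use standard facts on the Johnson scheme \cite{GM}. The nontrivial eigenvalues of the normalized Kneser graph on $\binom{[n']}a$ have absolute value at most $a/(n'-a)$. Hence, as in \cite{FK22}, if $B_1,\dots,B_u$ are uniformly random pairwise disjoint $a$-subsets of $[n']$, then for any function $\varphi$,
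\begin{equation}\label{eqvar}
\operatorname{Var}\sum_{i\le u}\varphi(B_i)\le3u\,\E\varphi(B_1)^2.
\end{equation}

Averaging over such matchings shows that a family of density $\alpha$ in $\binom{[n']}D$ contains a matching of size at least $\alpha\lfloor n'/D\rfloor$. We need to improve on this. Let $N=n'/D$. Choose $\lfloor N/2\rfloor$ uniformly random pairwise disjoint sets of size $2D$, and bisect each of them twice, uniformly and independently. We call the resulting $D$-sets \emph{candidates}. There are at most $2N$ of them, and they form two uniformly random matchings.

\begin{lem}\label{lemgain}
Let $D\ge2$ and $N\ge5$, and let $\g\subset\binom{[n']}D$ have density $\alpha$. The candidates contain a matching $\bb\subset\g$ with $\E|\bb|\ge\alpha N+c\min\{\alpha,1-\alpha\}^2N-O(1)$, where $c>0$ is absolute.
\end{lem}
\begin{proof}
In each $2D$-set let $Y,Y'$ count the halves that lie in $\g$ in the two bisections, and keep the halves lying in $\g$ from the better one. We have $\E\max\{Y,Y'\}\ge2\alpha+\E(Y-Y')^2/4$.

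Let $f_j$ be the component of $1_\g$ in the $j$th eigenspace of the Johnson scheme. Then
$$\E(Y-Y')^2=4\sum_j(1+\kappa_j-2u_j)\E f_j^2,\qquad u_j=\frac{(D)_j(n'-2D)_j}{(2D)_j(n'-D)_j}\le2^{-j}.$$
Here $\kappa_j$ is the Kneser eigenvalue, $u_j$ is the eigenvalue for passing to a random $2D$-superset and back, and $(a)_j$ is a falling factorial. All terms are nonnegative, and $|\kappa_j|\le1/4$ for $j\geq1$. Thus $\E(Y-Y')^2\ge w:=\sum_{j\ge2}\E f_j^2$.

Filmus \cite[Theorem 3.1]{Fil} proved the following for $2\le D\le n'/2$. If a Boolean function on $\binom{[n']}D$ is at squared $L^2$ distance $w$ from an affine function, then it or its complement is at squared distance $O(w)$ from $\max_{y\in S}1_{y\in B}$, for some $S$ with $|S|\le\max\{1,O(N\sqrt w)\}$. Hence $\min\{\alpha,1-\alpha\}=O(\sqrt w+1/N)$. Summing over the $2D$-sets finishes the proof.
\end{proof}

We quote two more results.

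\begin{lem}[{\cite[Section 5.1]{FK}}]\label{lemtwo}
A nonempty family $\hh\subset\aaa$ with $\nu(\hh,t)\le s$ has members $A,B$, possibly equal, such that $|A\cap B|\ge t$ and at least $|\hh|/(4s^2)$ members $A'$ satisfy $|A'\cap A|,|A'\cap B|\ge|A\cap B|$.
\end{lem}

\begin{thm}[Frankl \cite{F17} for $D\le4$; Kolupaev and Kupavskii \cite{KK} for $D\ge5$]\label{thmnear}
There is an absolute constant $c>0$ such that the following holds. If $D\ge2$, $s>101D^3$ and $(s+1)D\le n'<(s+1)(D+c/D)$, then every $\g\subset\binom{[n']}D$ with $\nu(\g,1)\le s$ has at most $\binom{(s+1)D-1}D$ members.
\end{thm}

\section{Lower bounds}\label{seclower}
From now on $k>t\ge2$, and
$$d=k-t,\qquad D=d+1,\qquad m=\binom{n-t}d,\qquad N=\frac{n-t+1}D,\qquad p=\frac kn.$$
A $t$-star has $m$ members and a $(t-1)$-star has $Nm$ members. We have $1/p\le N\le t/p$ and $(p/t)^t\le m/\binom nk\le p^t$. A random member of any star contains $j$ given further elements with probability at most $p^j$.

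Averaging over all $t$-sets shows that a union of $i$ $t$-stars can be enlarged by at least $(1-ip^t)m$ sets by adding one more $t$-star. So if $s\le N$ and $\uu$ consists of $s-b$ sets of size $t$, then
\begin{equation}\label{eqadd}
h(n,k,t,s)\ge|\aaa[\uu]|+b(1-tp)m.
\end{equation}

Construction~\ref{constclique} has size
$$\kappa(s):=\binom{(s+1)D-1}D=s\binom{(s+1)D-1}d.$$
For $n=(s+1)D+t-2$ it is a whole $(t-1)$-star, of size $(s+1-1/D)m>sm$. Thus
\begin{equation}\label{eqlower}
n_0(k,t,s)\ge(s+1)D+t-1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmlog}]
Put
$$a=\Big\lceil\frac{(t-1)s^2}{2\theta\ln s}\Big\rceil,\qquad y=(s+1)a-\binom{s+1}2(t-1)-1,$$
and let $\ff=\{A\in\aaa:|A\cap[y]|\ge a\}$. By inclusion--exclusion, a $t$-matching of size $s+1$ in $\ff$ would cover more than $y$ elements of $[y]$. So $\nu(\ff,t)\le s$.

Let $n=\lceil(s+\theta\ln s)k\rceil$ and $p_0=1/(s+\theta\ln s)$. As $k\to\infty$, the density of $\ff$ tends to $\Pr[\Bin(y,p_0)\ge a]$. As $s\to\infty$, this binomial variable has variance $(1+o(1))a$ and mean $a-(1+o(1))(t-1)s$. Since $\sqrt a\ll s\ll a$, the moderate deviation estimate gives
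$$\Pr[\Bin(y,p_0)\ge a]=\exp\Big(-(1+o(1))\frac{(t-1)^2s^2}{2a}\Big)=s^{-(\theta+o(1))(t-1)}.$$
A union of $s$ $t$-stars has density at most $sp^t\le s^{1-t}$, which is smaller.
\end{proof}

\section{Proof outline}\label{secout}
We work in one of two regimes, governed by a large constant $C_0$ and a large parameter $L$.
\begin{itemize}
\item[(I)] $k\le L$, $p\le L^{-C_0}$ and $s+1\le N$.
\item[(II)] $t$ and $\varepsilon\in(0,1)$ are fixed, $p=L^{-C_0^2}$, $k\ge L^{C_0}$ and $(s+1)p\le1-\varepsilon$.
\end{itemize}
Implicit constants, including the exponents in $L^{O(1)}$, are absolute in (I) and depend only on $t$ and $\varepsilon$ in (II). We take $C_0$ large compared with these exponents, and then take $L$ large. In both regimes $t\le L$, $s+1\le N$ and $N\ge1/p\ge L^{C_0}$. In (II) we also have $\ln(1/p)=L^{o(1)}$.

\begin{prop}\label{propmain}
In either regime, an extremal family either is a union of $s$ $t$-stars, or contains at least a $(1-L^{-240})$-fraction of some $(t-1)$-star.
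\end{prop}

The proof has three stages. In Section~\ref{secgreedy} we build $t$-matchings of almost optimal size in families that are sparse in every $(t-1)$-star. When $k$ is large, the members of such a matching may cover almost all of $[n]$. We therefore give each member its own random subset of $[n]$, and use Lemma~\ref{lemtal} to make it lie almost entirely inside that subset. Only the few remaining elements can create intersections with later members.

In Section~\ref{secdense} we show that an extremal family is nearly empty or nearly full in its densest $(t-1)$-star. An intermediate density gives a surplus by Lemma~\ref{lemgain}, and we show that the rest of the family can be used with a loss smaller than this surplus.

In Section~\ref{secclean} we find $(1-o(1))s$ almost full $t$-stars and deduce the exact structure. The passage from stability to an exact result follows the general plan of \cite{KL,KZ,FK}.

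\section{Finding $t$-matchings}\label{secgreedy}
Let $\nu(\ff,t)\le s$ and $\hh\subset\ff$. Fix $\lambda\in\{L^{20},L^{500}\}$, and put $\eta=\lambda^{-3}$ and $\zeta=\lambda^{-12}$. A $t$-set $U$ is \emph{heavy} for $\hh$ if $|\hh[U]|\ge\eta m$. The family $\hh$ is \emph{sparse} if $|\hh[T]|\le\zeta Nm$ for every $(t-1)$-set $T$. Two $t$-sets are \emph{adjacent} if they share $t-1$ elements.

\subsection{The random colouring}
This subsection concerns regime (II). For $1\le r\le s+1$, the \emph{colouring for $r$} uses $r^*=r+\lceil\varepsilon r/4\rceil$ colours. Each element independently receives colour $j$ with probability $p_1=(1+\varepsilon/8)p$ for each $j\le r^*$, and otherwise stays uncoloured. Note that $r^*p_1\le1-\varepsilon/2$. Let $W_j$ be the $j$th colour class, and put
$$V_j=[n]\setminus(W_1\cup\dots\cup W_{j-1}),\qquad q_j=\frac p{1-(j-1)p_1}=O(p).$$
Then $V_j$ is $(p/q_j)$-random. Given the earlier classes, $W_j$ is a $(1+\varepsilon/8)q_j$-random subset of $V_j$.

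Our procedures expose one class at each step. At step $j$ we write $V=V_j$ and $q=q_j$, and \emph{measure} refers to $\mu_q^V$. Before exposing $W_j$ we specify a family of subsets of $V$ of measure at least some $\gamma$. We then \emph{pick} a member $G$ that minimizes $|G\setminus W_j|$. By Lemma~\ref{lemtal}, conditionally on the past,
\begin{equation}\label{eqpick}
\E|G\setminus W_j|=O(\ln(1/\gamma)).
\end{equation}

Put $\ell=L^{1/t}$. A $t$-matching is \emph{anchored} if its members $A_i$ have distinct colours $j(i)$ such that each \emph{core} $K_i=A_i\setminus W_{j(i)}$ has at most $\ell$ elements. For $j>j(i)$, a subset of $V_j$ meets $A_i$ only inside $K_i$.

If $\gamma\ge p^{t+2}$, then \eqref{eqpick} shows that $|G\setminus W_j|>\ell-t$ has probability at most $L^{-1/t+o(1)}$. When this happens, or when $V_j$ is atypical in a sense specified below, we declare the step \emph{wasted} and add no set. Each step will be wasted with probability at most $L^{-1/(2t)}$. By Markov's inequality,
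\begin{equation}\label{eqwaste}
\Pr[\text{fewer than $r$ steps are not wasted}]=O(L^{-1/(2t)}).
\end{equation}

\subsection{Families without heavy sets}
\begin{lem}\label{lemlight}
Let $1\le r\le s+1$. If $|\hh|\ge rm/\lambda$ and no $t$-set is heavy for $\hh$, then $\hh$ contains a $t$-matching of size $r$. In (II) it contains an anchored one with probability at least $L^{-o(1)}$, in the colouring for $r$.
\end{lem}
\begin{proof}[Proof in regime (I)]
We combine Lemma~\ref{lemtwo} with the choice of a spread link, as in \cite{KZ,FK}. Let $\hh'\subset\hh$ have size at least $|\hh|/2$, and put $\varrho=n^{3/4}$. Among the sets $S$ with $|S|\ge t$, choose one that maximizes $v=|\hh'[S]|\varrho^{|S|-t}$.

Take $A,B$ as in Lemma~\ref{lemtwo} for $\hh'$, and a $t$-set $I\subset A\cap B$. If one of the members $A'$ given by that lemma misses $i$ elements of $I$, then it has at least $i$ elements in each of $A\setminus B$ and $B\setminus A$. So it contains one of at most $k^{3i}$ specified sets of size $t+i$. Hence
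$$|\hh'|\le4s^2\sum_{i\ge0}(k^3/\varrho)^iv\le8s^2v,$$
which gives $v\ge m/n^3$. On the other hand $v\le(\varrho p)^{|S|-t}m$, and $\varrho p\le n^{-1/5}$. Therefore $|S|\le t+15$.

Let $A_0$ be a random member of $\hh'[S]$. By the choice of $S$, it contains a given pair disjoint from $S$ with probability at most $\varrho^{-2}$. So a set $B_0\in\hh$ with $|B_0\cap S|\le t-2$ satisfies $|A_0\cap B_0|\ge t$ with probability at most $k^2\varrho^{-2}$. Any other $B_0$ with $|A_0\cap B_0|\ge t$ contains a $t$-set formed by $t-1$ elements of $S$ and one more element of $A_0$. There are at most $k^{17}$ such $t$-sets. Thus some $A_0\in\hh'$ shares at least $t$ elements with at most
$$L^{17}\eta m+k^2n^{-3/2}|\hh|\le|\hh|/(2r)$$
members of $\hh$. Starting with $\hh'=\hh$, choose such an $A_0$, delete these members from $\hh'$, and repeat. This can be done $r$ times.
\end{proof}

\begin{proof}[Proof in regime (II)]
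Let $f(W)$ be the fraction of the $k$-subsets of $W$ that lie in $\hh$, with $f(W)=0$ if $|W|<k$. Its mean $\mu=\hat f(\emptyset)$ is at least $|\hh|/(2\binom nk)$. So $rp^t=O(\lambda\mu)$ and $\mu\ge p^{t+1}$.

\emph{The low-degree coefficients are small.} By averaging, $\hh$ has density at most $\eta$ in every $j$-star with $j\le t$. A $p$-random set $W$ with $|W|\ge k$ can be generated by choosing $|W|$, then a uniformly random $k$-set $A$, then $|W|-k$ further elements. Given $A$, the probability that $|W|\ge k$ and that $W$ contains $i$ given elements outside $A$ is at most $p^i$. Splitting according to $A\cap S$, we get $\E[f\mid S\subset W]\le2^t\eta$ for $|S|\le t$. Since $\E[f\mid S\subset W]=\sum_{S'\subset S}(1-p)^{|S'|}\hat f(S')$, it follows that $|\hat f(S)|=O(\eta)$ for $|S|\le t$.

\emph{The measure survives in every $V_j$.} The sequence $Z_j=\hat f_{V_j}(\emptyset)/\mu$ is a nonnegative martingale with mean $1$. By Lemma~\ref{leminh}(ii), $\E Z_{r^*}^2\le\Lambda:=\ln^{2t+2}(1/p)$. The Paley--Zygmund inequality gives $\Pr[Z_{r^*}\ge1/2]\ge1/(4\Lambda)$. By optional stopping, the probability that $Z_{r^*}\ge1/2$ while some $Z_j<1/(16\Lambda)$ is at most $1/(8\Lambda)$. So with probability at least $1/(8\Lambda)$,
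\begin{equation}\label{eqZ}
Z_j\ge1/(16\Lambda)\quad\text{for all }j\le r^*.
\end{equation}

\emph{The greedy step.} At step $j$ put $e(S)=\hat f_V(S)-\hat f(S)$. We call $V$ atypical if $\sum_{S\subset V,\,|S|\le t}q^{|S|}e(S)^2>\sqrt p\,\mu$. By Lemma~\ref{leminh}(i) this has probability $O(\sqrt p)$.

Suppose that $V$ is typical and that fewer than $r$ anchored sets $A_i$ have been chosen. Let $W$ be a $q$-random subset of $V$. For a $t$-set $U\subset V$ we have $\E[f(W)1_{U\subset W}]=q^t\sum_{S\subset U}(1-q)^{|S|}\hat f_V(S)$. Each core has $O(L)$ subsets of size at most $t$. So the sets $W$ that contain a $t$-subset of some core contribute at most
\begin{equation}\label{eqkill}
O(Lq^t)\Big(r\eta+\sum_{S\subset V,\,|S|\le t}w(S)|e(S)|\Big)
\end{equation}
to $\E f(W)$, where $w(S)$ is the number of cores containing $S$. We have $w(S)\le r=O(1/q)$, and $w(S)\le1$ when $|S|=t$. Hence $\sum_{|S|\le t}w(S)^2q^{-|S|}=O(Lrq^{-t})$. By Cauchy--Schwarz, \eqref{eqkill} is at most
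$$O(L\lambda\eta)\mu+L^{O(1)}p^{1/4}\mu\le\mu/\lambda.$$

If $Z_j\ge1/(16\Lambda)$, the members of $\hh$ that lie in $V$ and contain no $t$-subset of a core therefore have measure at least $\mu/(32\Lambda)\ge p^{t+2}$. We pick one of them, and it extends the $t$-matching. By \eqref{eqwaste} and \eqref{eqZ}, we reach size $r$ with probability at least $1/(16\Lambda)=L^{-o(1)}$.
\end{proof}

Apply the lemma with $r=s+1$ to the members of $\hh$ that contain no heavy set. We obtain, for every $\hh\subset\ff$,
\begin{equation}\label{eqcover}
|\hh|\le\sum_{U\text{ heavy}}|\hh[U]|+(s+1)m/\lambda.
\end{equation}

\subsection{Families with many heavy sets}
\begin{lem}\label{lemheavy}
Let $\hh$ be sparse.
\begin{itemize}
\item[(i)] Every $(t-1)$-set lies in at most $2\lambda^{-9}N$ heavy sets.
\item[(ii)] Suppose that there are at least $J$ heavy sets, where $J\le2N$, and let $r\le\min\{s+1,\lceil(1-1/\lambda)J\rceil\}$. Then $\hh$ contains a $t$-matching of size $r$. In (II) it contains an anchored one with probability $1-o(1)$, in the colouring for $r$.
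\end{itemize}
\end{lem}
\begin{proof}
(i) Any $u\le\eta/p$ heavy sets through a $(t-1)$-set $T$ give
$$\zeta Nm\ge|\hh[T]|\ge u\eta m-\binom u2pm\ge u\eta m/2.$$
So $u\le2\lambda^{-9}N$. As this is smaller than $\lfloor\eta/p\rfloor$, the claim follows.

(ii) Fix a family $\uu$ of $J$ heavy sets. In regime (I), choose a random member of $\hh[U]$ independently for each $U\in\uu$. Random members of two distinct full $t$-stars share at least $t$ elements with probability at most $2kp$ if the centres are adjacent, and at most $3(kp)^2$ otherwise. By (i), the expected number of such pairs among our sets is at most
$$J\eta^{-2}\big(2t\lambda^{-9}N\cdot2kp+2N\cdot3k^2p^2\big)\le J/\lambda.$$
Deleting one set from each pair gives the result.

In regime (II), let $\g_U$ consist of those $G\in\hh(U)$ for which $U\cup G$ contains no other member of $\uu$. Its density is at least $\eta-2t\lambda^{-9}Np-Jp^2\ge\eta/2$, so $\mu_p(\g_U)\ge\eta/4$ by \eqref{eqslice}. We call $V$ atypical if more than $J/\lambda^2$ of the families $\g_U$ have measure less than $\eta/8$. By Lemma~\ref{leminh}(i) with $j=0$, this has probability at most $L^{O(1)}p$.

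Suppose that $V$ is typical and that fewer than $r$ anchored sets $A_i$ have been chosen, each of the form $U\cup G$ with $G\in\g_U$, for distinct $U$. An unused $U$ satisfies $|U\cap A_i|\le t-1$ for all $i$. Hence $U\cup G$, for $G\in\g_U$ with $G\subset V$, extends the $t$-matching unless $G$ has two elements in some core, or meets a core $K_i$ with $|U\cap A_i|=t-1$.

Let $n_U$ be the number of $i$ with $|U\cap A_i|=t-1$. For all but at most $t$ of them, $|U\cap K_i|=t-1$, since otherwise $U$ meets $W_{j(i)}$. Each core has at most $L$ subsets of size $t-1$, so (i) gives $\sum_U\max\{n_U-t,0\}\le2JL\lambda^{-9}N$. Thus all but $J/\lambda^2$ sets $U$ have $n_U\le t+2L\lambda^{-7}N$. For these $U$, the excluded sets $G$ have measure at most $J\ell^2q^2+n_U\ell q\le\eta/16$.

More than $J/\lambda$ sets $U$ are unused. So for one of them, the admissible members of $\g_U$ have measure at least $\eta/16$, and we pick one. Now \eqref{eqwaste} completes the proof.
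\end{proof}

\section{Dense $(t-1)$-stars}\label{secdense}
\begin{prop}\label{propdense}
Let $\ff$ be extremal, and let $\alpha$ be its largest density in a $(t-1)$-star. Then $\min\{\alpha,1-\alpha\}<L^{-240}$.
\end{prop}

We assume the contrary and construct a $t$-matching of size $s+1$. In this section $\lambda=L^{500}$.

\subsection{Decomposition}
Let $T_1$ be a $(t-1)$-set attaining $\alpha$. By \eqref{eqadd}, $|\ff|\ge(1-tp)sm\ge(s-t^2)m$. Passing to a subfamily that contains $\ff[T_1]$, we may keep this lower bound and assume that $|\ff|\le2Nm$.

Put $\pp_1=\ff[T_1]$ and remove it. While the remaining family is not sparse, choose a $(t-1)$-set $T_l$ lying in more than $\zeta Nm$ of its members, call the family of these members $\pp_l$, and remove it. We obtain
$$\ff=\pp_1\sqcup\dots\sqcup\pp_g\sqcup\hh,\qquad g\le2/\zeta,$$
where $\hh$ is sparse. No member of $\hh$, and no member of $\pp_{l'}$ with $l'>l$, contains $T_l$. Put $\g_l=\pp_l(T_l)\subset\binom{[n]\setminus T_l}D$.

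In regime (I) put $X=[n]$. In regime (II), let $f_l(W)$ be the indicator that $W$ contains a member of $\g_l$, and put
$$X=T_1\cup\dots\cup T_g\cup\{y:\hat f_l(\{y\})\ge\xi\text{ for some }l\}.$$
Here $\xi=L^{-O(1)}$ will be chosen after \eqref{eqdrop}. By Bessel's inequality, $p|X|\le L^{O(1)}$. This bound also holds in (I), where $p|X|=k$.

\subsection{Choosing the traces on $X$}
Apply Lemma~\ref{lemgain} independently to each $\g_l$. We get candidates and matchings $\bb_l\subset\g_l$ with
$$\E\sum_l|\bb_l|+|\hh|/m\ge|\ff|/m+cL^{-480}N-O(g).$$
We now make some deletions.

(a) Delete $B\in\bb_l$ if $|B\cap X\cap(T_{l'}\cup B')|\ge2$ for some $l'\ne l$ and some candidate $B'$ for $\g_{l'}$. The expected number of deletions is at most $(2Ng)^2p^2(t+1+p|X|)^2\le L^{O(1)}$.

(b) Put $x=L+10p|X|$, and delete from $\hh$ the sets $A$ with $|A\cap X|>x$. There are none in (I). In (II) there are at most $2^{-L}\binom nk\le m$, by the Chernoff bound. Also delete $A$ if $|A\cap X\cap B|\ge2$ for some candidate $B$. This has probability at most $2Ngx^2p^2$. Let $\hh'$ be the remaining family, so that $\E|\hh\setminus\hh'|\le L^{O(1)}m$.

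(c) In (II), for $\tau\subset X$ let $\g_{l,\tau}=\{G\subset[n]\setminus X:f_l(\tau\cup G)=1\}$. Delete $B\in\bb_l$ if $\mu_p(\g_{l,B\cap X})<\zeta^2/3$. Since $p|X|=o(\sqrt k)$, we have $\Pr[\Bin(n-|X|,p)\ge k]\ge1/3$. So by \eqref{eqslice}, a set with trace $\tau$ is deleted only if $\g_l$ contains less than a $\zeta^2$-fraction of the $D$-subsets of $[n]\setminus T_l$ with that trace. The expected number of deletions is thus at most $2Ng\zeta^2\le4\zeta N$.

In (II) we also consider the increasing function
$$\Phi(W)=\sum_l\ \sum_{B\text{ a candidate for }\g_l}f_l\big((B\cap X)\cup(W\setminus X)\big)\le2Ng.$$
Let $\Psi$ be its expectation over the choice of candidates. Applying \eqref{eqvar} for each $W$ gives $\E\|\Phi-\Psi\|^2=O(g^2N)$. Hence
\begin{equation}\label{eqphi}
\|\Phi-\Psi\|^2\le N^{3/2}
\end{equation}
except with probability $L^{O(1)}N^{-1/2}$.

The probability that a candidate for $\g_l$ has trace $\tau$ on $X$ equals the probability that a $p$-random subset of $X\setminus T_l$ is $\tau$, multiplied by
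$$\frac{\Pr[\Bin(n-|X|,p)=D-|\tau|]}{\Pr[\Bin(n-t+1,p)=D]}=O(1).$$
As $f_l$ is increasing and does not depend on the elements of $T_l$, the definition of $X$ gives
\begin{equation}\label{eqpsi}
0\le\hat\Psi(\{y\})=O(Ng\xi)\qquad\text{for }y\notin X.
\end{equation}

Call the pairs $(l,B)$ with $B\in\bb_l$ that survive the deletions \emph{seeds}, and let $n_1$ be their number. The losses above are all $o(L^{-480}N)$, including the contribution of the outcomes that violate \eqref{eqphi}. So we can fix an outcome that satisfies \eqref{eqphi} in (II) and has $n_1+|\hh'|/m\ge s+cL^{-480}N/2$. By \eqref{eqcover}, $\hh'$ has at least $J$ heavy sets for some $J\le2N$ with $J\ge|\hh'|/m-N/\lambda-1$. Therefore
\begin{equation}\label{eqsurplus}
n_1+(1-1/\lambda)J\ge s+L^{-490}N.
\end{equation}

In regime (I) we are done. By (a) and (b), the sets $T_l\cup B$ given by the seeds, together with any $t$-matching in $\hh'$, form a $t$-matching. By Lemma~\ref{lemheavy} and \eqref{eqsurplus}, it can be made larger than $s$.

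\subsection{Completing the traces in regime (II)}
Use the colouring for $s+1$, independently of the choices above. First run the procedure of Lemma~\ref{lemheavy} on $\hh'$, until it has produced $\min\{s+1,\lceil(1-1/\lambda)J\rceil\}$ anchored sets $A_i$ with cores $K_i$. Use the later steps to complete seeds, and stop when there are $s+1$ sets in total.

To complete a seed $(l,B)$ with trace $\tau=B\cap X$ at step $j$, we pick $G\in\g_{l,\tau}$ and add a member of $\pp_l$ contained in $T_l\cup\tau\cup G$. Let $Y$ be the union of the sets $G\setminus W_j$ from the earlier completions. We call $G$ \emph{admissible} if
\begin{itemize}
\item $G\subset V\setminus Y$;
\item $G$ has at most one element in each core $K_i$;
\item $G$ avoids $K_i$ whenever $\tau\cap A_i\ne\emptyset$.
\end{itemize}

Admissible choices produce a $t$-matching. Indeed, the sets $G$ are pairwise disjoint and avoid $X$. Two completed seeds with the same $l$ therefore meet exactly in $T_l$. For $l<l'$, the member of $\pp_{l'}$ has at most $t-2$ elements in $T_l$, and by (a) at most one further element in the member of $\pp_l$. Similarly, $A_i$ has at most $t-2$ elements in $T_l$, and by (b) and admissibility at most one in $\tau\cup G$.

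We call a seed \emph{available} if its admissible sets have measure at least $\zeta^2/10$, and we only complete available seeds. By \eqref{eqpick} and Markov's inequality, there is $C_1=C_1(t,\varepsilon)$, independent of $\xi$, such that
\begin{equation}\label{eqY}
|Y|\le C_1N\ln L
\end{equation}
throughout with probability at least $9/10$. A completion step is wasted only if $V$ is atypical, by which we now mean that one of the following fails.
\begin{itemize}
\item[(A)] For all but $N/\lambda$ seeds, $\g_{l,\tau}$ has measure at least $\zeta^2/6$.
\item[(B)] $\sum_{y\in V}q(\hat\Phi_V(\{y\})-\hat\Phi(\{y\}))^2\le N^{3/2}$.
\end{itemize}
By (c) and Lemma~\ref{leminh}(i), this has probability at most $L^{O(1)}\sqrt p$.

We claim that if $V$ is typical and \eqref{eqY} holds, then all but $O(N/\lambda)$ seeds are available. Let $W$ be a $q$-random subset of $V$, and remove the elements of $Y$ from it one at a time. Since $\partial_y\Phi\ge0$,
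$$\E[\Phi(W)-\Phi(W\setminus Y)]\le(1-q)^{-|Y|}\sum_{y\in Y\cap V}q\,\hat\Phi_V(\{y\}).$$
We have $q|Y|=O(\ln L)$. Write $\hat\Phi_V=\hat\Psi+(\hat\Phi-\hat\Psi)+(\hat\Phi_V-\hat\Phi)$. We bound the first term by \eqref{eqpsi}. For the other two we use Cauchy--Schwarz, together with \eqref{eqphi} and Bessel's inequality, and with (B), respectively. This gives
\begin{equation}\label{eqdrop}
\E[\Phi(W)-\Phi(W\setminus Y)]\le L^{C_2}(Ng\xi+N^{3/4}),
\end{equation}
where $C_2=C_2(t,\varepsilon)$ does not depend on $\xi$. We choose $\xi=\zeta^4L^{-C_2}$, so that the right side is $O(\zeta^3N)$. Every summand of $\Phi$ is increasing. Hence forbidding $Y$ lowers the measure of $\g_{l,\tau}$ by more than $\zeta^2/100$ for only $O(\zeta N)$ seeds.

It remains to consider the two conditions on cores. Each $A_i$ has at most $x$ elements in $X$, and each element lies in the traces of at most $g$ seeds. So the measure of the sets violating these conditions, summed over all seeds, is at most
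$$Ng\cdot N\ell^2q^2+Nxg\cdot\ell q\le L^{O(1)}.$$
It thus exceeds $\zeta^2/100$ for only $L^{O(1)}$ seeds. Together with (A), this proves the claim.

By the claim and \eqref{eqsurplus}, an unused available seed exists at every typical step, as long as \eqref{eqY} holds and we have at most $s$ sets. By \eqref{eqwaste}, we reach $s+1$ sets with positive probability. This contradiction proves Proposition~\ref{propdense}. \qed

\section{From almost full stars to the exact structure}\label{secclean}
We now prove Proposition~\ref{propmain}. Let $\ff$ be extremal, and put $\lambda=L^{20}$ and $\delta=L^{-4}$. By Proposition~\ref{propdense} we may assume that $\ff$ is sparse, since now $\zeta=L^{-240}$.

Call a $t$-set $U$ \emph{full} if $|\ff[U]|\ge(1-\delta)m$. Let $J$ be the number of heavy sets and $a$ the number of full sets. Lemma~\ref{lemheavy} gives $J\le s/(1-1/\lambda)$. By \eqref{eqadd} and \eqref{eqcover},
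$$(1-tp)s\le(1-\delta)J+\delta a+2s/\lambda,$$
so $a\ge s-5s/(\delta\lambda)$. Let $\uu$ consist of $\min\{a,s\}$ full sets, and put
$$b=s-|\uu|\le5sL^{-16},\qquad\rr=\ff\setminus\ff[\uu],\qquad\Delta=\sum_{U\in\uu}\Big(1-\frac{|\ff[U]|}m\Big)\le\delta N.$$

Choose $N_0=s+\lceil N/(4L)\rceil$ uniformly random pairwise disjoint $d$-sets, called \emph{blocks}, and let $\Omega$ be the rest of $[n]$. This is possible in (I), because $N_0d\le Nd+N/4\le n$. In (II) we have $|\Omega|\ge\varepsilon n/2$. Call $\Omega$ \emph{rich} if $\rr$ contains a $t$-matching of size $b+1$ whose union has at most $(b+1)L$ elements outside $\Omega$.

\begin{lem}\label{lemrich}
The probability that $\Omega$ is rich is $O(L^2\Delta/N)$. In particular, it is $O(L^{-2})$.
\end{lem}
\begin{proof}
A block $B$ is \emph{missing} for $U\in\uu$ if $B\cap U=\emptyset$ and $U\cup B\notin\ff$. By \eqref{eqvar} and Chebyshev's inequality, the probability that some $U\in\uu$ has more than $N/(20L)$ missing blocks is $O(L^2\Delta/N)$.

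A block is \emph{dirty} if it has two elements in some member of $\uu$. Given $\Omega$, a fixed pair lies in one block with probability at most $1/N_0$. So, conditionally on any $\Omega$, there are at most $2t^2$ dirty blocks with probability at least $1/2$. It therefore suffices to show that $\Omega$ is not rich when both of these bounds hold.

Suppose that it is, and let $\mathcal M\subset\rr$ be the corresponding $t$-matching. List $\uu$ as $U_1,U_2,\dots$, and choose distinct blocks $B_1,B_2,\dots$ in turn. We require that $B_j$ is not dirty, is not missing for $U_j$, and avoids
\begin{itemize}
\item every member of $\mathcal M$;
\item $U_j$ and every member of $\uu$ adjacent to $U_j$;
\item every $U_i$ with $i<j$ and $B_i\cap U_j\ne\emptyset$.
\end{itemize}
By Lemma~\ref{lemheavy}(i), these requirements exclude at most
$$2t^2+\frac N{20L}+(b+1)L+t(1+2t\lambda^{-9}N)+t^2<\frac N{4L}$$
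blocks, so the choice is possible.

For $i\ne j$, each of $B_i\cap U_j$ and $B_j\cap U_i$ has at most one element. At least one of them is empty, and both are empty when $U_i$ and $U_j$ are adjacent. So the sets $U_j\cup B_j\in\ff$ form a $t$-matching. No member of $\mathcal M$ contains $U_j$ or meets $B_j$. Adding $\mathcal M$ thus gives a $t$-matching of size $s+1$, a contradiction.
\end{proof}

\emph{Suppose that $b\ge1$.} Then $\uu$ includes all full sets, so every $t$-set lies in fewer than $(1-\delta)m$ members of $\rr$. Extremality and \eqref{eqadd} give $|\rr|\ge b(1-tp)m$. If at least $(b+1)m/\lambda$ members of $\rr$ contain no set that is heavy for $\rr$, we apply Lemma~\ref{lemlight} to them. Otherwise, the number $J'$ of sets that are heavy for $\rr$ satisfies $(1-\delta)J'\ge b(1-tp-2/\lambda)$. Then $(1-1/\lambda)J'>b$, and we apply Lemma~\ref{lemheavy}. In both cases $\rr$ contains a $t$-matching of size $b+1$.

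In (I) this makes every $\Omega$ rich. In (II) there is an anchored such $t$-matching with probability at least $L^{-o(1)}$, in the colouring for $b+1$. The union of the colour classes is uniformly distributed given its size. By Markov's inequality, this size exceeds $\varepsilon n/2$ with probability $O(L^{-16})$. Coupling the union with $\Omega$ shows that $\Omega$ is rich with probability at least $L^{-o(1)}$. In both regimes this contradicts Lemma~\ref{lemrich}.

\emph{Hence $b=0$.} In (I), a single member of $\rr$ would make every $\Omega$ rich, so $\rr=\emptyset$.

In (II), $\Omega$ is rich whenever it contains a member of $\rr$. Since $|\Omega|\ge\varepsilon n/2$, Lemma~\ref{lemrich} gives $y:=\mu_{\varepsilon/4}(\rr)=O(L^2\Delta/N)$, and so $y\le1/L$. Let $j=\lfloor\ln p/\ln(\varepsilon/4)\rfloor$. Then
$$|\rr|\Big/\binom nk\le2\mu_p(\rr)\le2y^j\le2yp^{t+2},$$
and hence $|\rr|\le\Delta m/(2s)$. On the other hand, $\ff$ omits at least $\Delta m/s$ members of $\aaa[\uu]$. Extremality gives $|\rr|\ge\Delta m/s$. So $\Delta=0$ and $\rr=\emptyset$.

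In both regimes $\ff\subset\aaa[\uu]$, and equality holds by extremality. This proves Proposition~\ref{propmain}. \qed

\section{Proofs of the main theorems}\label{secmain}
Put $\zeta=L^{-240}$. If the second alternative of Proposition~\ref{propmain} holds, then averaging inside that $(t-1)$-star gives
\begin{equation}\label{eqsecond}
s\ge(1-\zeta)(N-1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmasym}]
We may assume that $\varepsilon\le1$. We have $N\ge(1+\varepsilon)s+C-t$, so $p$ is as small as we like when $C$ is large. Take $C_0$ large enough for regime (I), and for regime (II) with $\varepsilon/3$ in place of $\varepsilon$.

If $k\le p^{-1/C_0}$, we are in (I) with $L=p^{-1/C_0}$. Otherwise put $L=p^{-1/C_0^2}$. Then $k\ge L^{C_0}$ and $(s+1)p\le k/((1+\varepsilon)D)\le1-\varepsilon/3$, so we are in (II). In both cases \eqref{eqsecond} fails, and Proposition~\ref{propmain} shows that extremal families are unions of $s$ $t$-stars. The last assertion follows from this and \eqref{eqlower}.
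\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmexact}]
Let $n\ge k^C$ and $n\ge(s+1)D+t-1$. For large $C$ we are in regime (I) with $L=p^{-1/C_0}$. Let $\ff$ be extremal, and suppose that it is not a union of $s$ $t$-stars. By Proposition~\ref{propmain}, $|\ff[T]|\ge(1-\zeta)Nm$ for some $(t-1)$-set $T$. We first show that
\begin{equation}\label{eqclique}
|\ff|\le\kappa(s).
\end{equation}

Put $\ff_1=\ff\setminus\ff[T]$, and let $\mathcal M$ be a largest $t$-matching in $\ff_1$, of size $b$. Delete from $\ff(T)$ the sets that have two elements in some member of $\mathcal M$, and call the rest $\g$. At most $bk^2pm\le bm/L$ sets are deleted. A matching in $\g$, with $T$ added to its members, forms a $t$-matching together with $\mathcal M$. By averaging,
$$s-b\ge\nu(\g,1)\ge N-1-\zeta N-b/L.$$
As $s\le N-1$, it follows that $b\le2\zeta N$ and $s-b+1\ge(1-2\zeta)N$. Theorem~\ref{thmnear} therefore applies to $\g$, whose ground set has size $ND$, and gives $|\g|\le\kappa(s-b)$. Also,
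$$\kappa(s)-\kappa(s-b)\ge bD\binom{(s-b+1)D-1}d\ge1.8\,bm.$$
Finally $|\ff_1|\le bm$. For $b\ge1$ this follows from Proposition~\ref{propmain} with $b$ in place of $s$, since \eqref{eqsecond} fails for $b$. Hence $|\ff|\le\kappa(s)-1.8bm+bm/L+bm$, which proves \eqref{eqclique}.

Suppose now that $n\ge(s+1)D+t$. Then
$$\kappa(s)\le s\binom{n-t-1}d=sm-\frac{sd}{n-t}\,m.$$
For $t\ge3$, adding stars greedily gives $h(n,k,t,s)\ge sm-s^2p^3m/2$. This exceeds $\kappa(s)$, because $sp^3n\le tkp<1$. For $t=2$, the stars of $s$ disjoint pairs give
$$h(n,k,2,s)\ge sm-\binom s2\frac{d(d-1)}{(n-2)(n-3)}\,m.$$
This exceeds $\kappa(s)$, because $(s-1)(d-1)<2(n-3)$. So \eqref{eqclique} contradicts extremality, and the first assertion is proved.

Now let $s\ge k^C$. In view of \eqref{eqlower}, only $n=(s+1)D+t-1$ remains. Here $\kappa(s)=sm$, so Construction~\ref{constclique} and \eqref{eqclique} show that extremal families have exactly $sm$ members. If $k\ge2t$, any two $t$-stars intersect, and $h(n,k,t,s)<sm$. If $k<2t$, take $s$ sets of size $t$ that share $t-D$ common elements and are otherwise disjoint. They fit into $[n]$, and the union of any two has $k+1$ elements. Their stars are therefore pairwise disjoint, and $h(n,k,t,s)=sm$. This gives the stated values of $n_0(k,t,s)$.
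\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} R. Ahlswede and L. Khachatrian, The complete intersection theorem for systems of finite sets, European J. Combin. 18 (1997).
\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, Ann. of Math. 194 (2021).
\bibitem{CLiZ} M. Cao, H. Liu and H. Zhang, A near-optimal linear range for the Erd\H os Matching Conjecture, arXiv:2608.19118.
\bibitem{CLZ} M. Cao, M. Lu and H. Zhang, Generalizations of the Erd\H os Matching Conjecture for the $t$-matching number, arXiv:2508.12679.
\bibitem{CSW} C. Chi, S. Sun and Y. Wang, A proof of the Erd\H os Matching Conjecture for large matchings via sharp tail probability for sums of i.i.d.\ nonnegative random variables, arXiv:2610.16203.
\bibitem{E} P. Erd\H os, A problem on independent $r$-tuples, Ann. Univ. Sci. Budapest 8 (1965).
\bibitem{EKR} P. Erd\H os, C. Ko and R. Rado, Intersection theorems for systems of finite sets, Quart. J. Math. 12 (1961).
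\bibitem{Fil} Y. Filmus, Friedgut--Kalai--Naor theorem for slices of the Boolean cube, Chicago J. Theoret. Comput. Sci. (2016); arXiv:1410.7834.
\bibitem{F78} P. Frankl, The Erd\H os--Ko--Rado theorem is true for $n=ckt$, Colloq. Math. Soc. J\'anos Bolyai 18 (1978).
\bibitem{F13} P. Frankl, Improved bounds for Erd\H os' Matching Conjecture, J. Combin. Theory Ser. A 120 (2013).
\bibitem{F17} P. Frankl, Proof of the Erd\H os matching conjecture in a new range, Israel J. Math. 222 (2017).
\bibitem{FK22} P. Frankl and A. Kupavskii, The Erd\H os Matching Conjecture and concentration inequalities, J. Combin. Theory Ser. B 157 (2022).
\bibitem{FK} P. Frankl and A. Kupavskii, The Hajnal--Rothschild problem, arXiv:2502.06699.
\bibitem{GM} C. Godsil and K. Meagher, Erd\H os--Ko--Rado Theorems: Algebraic Approaches, Cambridge University Press, 2016.
\bibitem{HR} A. Hajnal and B. Rothschild, A generalization of the Erd\H os--Ko--Rado theorem on finite set systems, J. Combin. Theory Ser. A 15 (1973).
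\bibitem{KL} N. Keller and N. Lifshitz, The junta method for hypergraphs and the Erd\H os--Chv\'atal simplex conjecture, Adv. Math. 392 (2021).
\bibitem{KK} D. Kolupaev and A. Kupavskii, Erd\H os Matching Conjecture for almost perfect matchings, Discrete Math. 346 (2023); arXiv:2206.01526.
\bibitem{KZ} A. Kupavskii and D. Zakharov, Spread approximations for forbidden intersections problems, Adv. Math. 445 (2024).
\bibitem{OD} R. O'Donnell, Analysis of Boolean Functions, Cambridge University Press, 2014.
\bibitem{PR} C. Pelekis and I. Rocha, A generalization of Erd\H os' matching conjecture, arXiv:1710.04633.
\bibitem{T} M. Talagrand, Concentration of measure and isoperimetric inequalities in product spaces, Publ. Math. IH\'ES 81 (1995).
\bibitem{W} R. M. Wilson, The exact bound in the Erd\H os--Ko--Rado theorem, Combinatorica 4 (1984).
\bibitem{X1} The Erd\H os matching theorem for large $s$, arXiv:2612.23585.
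\bibitem{X2} The Erd\H os matching conjecture for large $n$, arXiv:2612.23446.
\end{thebibliography}
\end{document}
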